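\documentclass[11pt]{amsart}
\usepackage{amsmath, amsthm, amssymb, microtype}
\usepackage{tikz}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{theoremi}{Theorem}
\renewcommand{\thetheoremi}{\Alph{theoremi}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Zb}{{\mathbb Z}}
\newcommand{\Rb}{{\mathbb R}}
\newcommand{\abs}[1]{\left|#1\right|}
\renewcommand{\phi}{\varphi}

\title[Sub-$L^1$-orbit equivalence of odometers]{A short proof of sub-$L^1$-orbit equivalence for $\Zb$-odometers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Naryshkin and Petrakos that all $\Zb$-odometers are sub-$L^1$-orbit equivalent to one another. The orbit equivalence is defined in one step, and the integrability of its cocycles follows from a single pointwise bound.
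\end{abstract}

\maketitle

\section{Introduction}

By Dye's theorem \cite{Dye59}, orbit equivalence cannot tell apart two free ergodic probability measure preserving actions of $\Zb$. By Belinskaya's theorem \cite{Bel68}, orbit equivalence with integrable cocycles determines such an action up to flip-conjugacy. Quantitative orbit equivalence explores the range between these results, by asking that the cocycles become integrable after composition with a given function $\omega$.

The first indication that Belinskaya's theorem fails for every sublinear $\omega$ came from Carderi, Joseph, Le Ma\^itre and Tessera \cite{CJLMT23}, who proved this for transformations with an ergodic proper power. Correia \cite{Cor25b} did the same for odometers. In both cases the second system is produced by the proof. For a prescribed pair of systems, Kerr and Li \cite{KL24} showed that each odometer is Shannon orbit equivalent to the universal one, and Correia \cite{Cor25a} upgraded this to $\omega(n)=o(n^{1/3})$. Naryshkin and Petrakos then obtained the optimal statement for odometers.

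\begin{theoremi}[{\cite{NP26}}; see Theorem~\ref{thm: main}]\label{thm: intro}
Every pair of $\Zb$-odometers is sub-$L^1$-orbit equivalent.
\end{theoremi}

The proof in \cite{NP26} is a back-and-forth argument. It builds a sequence of finite permutations, each from the inverse of the previous one, and carries estimates for three cocycles through the induction. The permutations yield maps between finite factors that are approximately compatible and approximately measure-preserving, and the orbit equivalence is the limit of these maps. Correia and Petrakos \cite{CP26} have since extended the theorem to all rank-one systems by a more elaborate version of the same scheme.

The purpose of this note is to prove Theorem~\ref{thm: intro} directly, including the sharp bound on the cocycles given in \cite{NP26}. We mark nested intervals in the orbits of both odometers, in such a way that the length of an interval and the number of intervals selected inside it depend only on its level. An interval is then determined by an address, and we match the intervals that have the same address. Adjacent intervals with a common parent remain adjacent, which bounds the cocycle regardless of what the map does inside them. There is therefore no inductive estimate, and no sequence of approximate maps whose limit has to be controlled.

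Several ingredients come from earlier work. Interlacing the periods of the two odometers, and treating the remainders of the resulting divisions by a crude estimate, are ideas from \cite{NP26}. Matching tiles of equal cardinality and bounding the cocycle by their diameters is the F{\o}lner tiling method of Delabie, Koivisto, Le Ma\^itre and Tessera \cite[Section~6]{DKLMT22}; our tilings differ in that they have gaps and the pattern varies from tile to tile. In coordinates, our matching of addresses amounts to discarding some digit values and regrouping the digits. Danilenko and Vieprik \cite{DV26} use these two operations to construct explicit orbit equivalences between rank-one actions and, as we do, deduce preservation of measure from unique ergodicity. Their main theorems do not address integrability. The proof below does not rely on any result of these papers.

\section{Preliminaries}\label{sec: prelim}

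\subsection{Quantitative orbit equivalence}

We write actions of $\Zb$ additively. An \emph{orbit equivalence} between free measure-preserving actions on probability spaces $(X,\mu)$ and $(Y,\nu)$ is a measure isomorphism $\phi\colon X\to Y$ with $\phi(x+\Zb)=\phi(x)+\Zb$ for almost every $x$. Its \emph{cocycle} is the integer-valued function $\lambda_\phi$ determined by
\[
\phi(x+1)=\phi(x)+\lambda_\phi(x).
\]

\begin{definition}
Let $\omega\colon\Zb_{\ge0}\to\Rb_{\ge0}$ be non-decreasing. The \emph{$\omega$-norm} of $\lambda_\phi$ is $\int_X\omega(\abs{\lambda_\phi})\,d\mu$. Two actions are \emph{$\omega$-orbit equivalent} if $\phi$ can be chosen so that $\lambda_\phi$ and $\lambda_{\phi^{-1}}$ both have finite $\omega$-norm. They are \emph{sub-$L^1$-orbit equivalent} if this holds whenever $\omega$ is \emph{sublinear}, that is, $\omega(n)/n\to0$.
\end{definition}

The definition in \cite{DKLMT22,NP26} imposes a condition on every $g\in\Zb$, allowing the displacement to be divided by a constant depending on $g$. This follows from the condition on the generator. Indeed, for $g\neq0$ the displacement $d(x)$ from $\phi(x)$ to $\phi(x+g)$ is a sum of $\abs g$ terms $\pm\lambda_\phi(x+i)$, so $\omega(\lceil\abs{d(x)/g}\rceil)$ is at most the sum of the corresponding terms $\omega(\abs{\lambda_\phi(x+i)})$.

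\subsection{\texorpdfstring{$\Zb$}{Z}-odometers}

An \emph{odometer} is a compact group $X=\varprojlim\Zb/a_j\Zb$, where $(a_j)$ is a strictly increasing sequence of positive integers with $a_j\mid a_{j+1}$, on which the subgroup $\Zb$ acts by translation. Passing to a subsequence of $(a_j)$ does not change the system. The action is free. Haar measure is its only invariant Borel probability measure, because such a measure must give mass $1/a_j$ to each residue class modulo $a_j$. We recall a standard consequence.

\begin{lemma}\label{lem: measure}
Let $(X,\mu)$ and $(Y,\nu)$ be odometers, and let $\phi\colon X'\to Y'$ be a Borel isomorphism between invariant conull Borel subsets that maps each orbit onto an orbit. Then $\phi_*\mu=\nu$.
\end{lemma}

\begin{proof}
The bijection $x\mapsto\phi^{-1}(\phi(x)+1)$ of $X'$ is an integer translation on each piece of a countable Borel partition, so it preserves $\mu$. Hence the probability measure $\phi_*\mu$ is invariant, and so it equals $\nu$.
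\end{proof}

An \emph{interval} of length $k$ in an odometer is a set $\{x,x+1,\dots,x+k-1\}$, ordered from left to right as written.

\section{The main result}\label{sec: main}

Let $1=k_0<k_1<k_2<\cdots$ be integers with $k_n\mid k_{n+2}$ and $k_{n+1}\ge5k_n$, and let
\begin{equation}\label{eq: X and Y}
X=\varprojlim\Zb/k_{2n+1}\Zb,\qquad Y=\varprojlim\Zb/k_{2n}\Zb.
\end{equation}
Put $q_n=\lfloor k_{n+1}/k_n\rfloor-3$, so that $q_n\ge2$. We write the definitions and proofs for $X$. They apply to $Y$ after exchanging the words ``odd'' and ``even''.

\begin{definition}
For odd $n$, the \emph{$n$-blocks} of $X$ are the intervals of length $k_n$ whose left endpoint is $0$ modulo $k_n$. They partition $X$. For even $n$, the $n$-blocks are obtained by cutting every $(n+1)$-block, starting from the left, into intervals of length $k_n$, and ignoring the shorter piece that may be left over.
\end{definition}

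In both cases distinct $n$-blocks are disjoint. Moreover, the $n$-blocks contained in a given $(n+1)$-block $B$ follow one another without gaps, and they miss fewer than $k_n$ points at each end of $B$. There are thus more than $k_{n+1}/k_n-2$ of them, hence at least $q_n+2$.

\begin{definition}
Label the $n$-blocks contained in an $(n+1)$-block $B$ by $0,1,2,\dots$ from left to right. Those labelled $1,\dots,q_n$ are the \emph{children} of $B$, and $B$ is their \emph{parent}. A $0$-block is a single point and has no children. The \emph{remainder} of a block is the set of its points that lie in none of its children.

If $B_n\subseteq B_{n+1}\subseteq\cdots$ is an infinite chain in which each $B_m$ is an $m$-block and a child of $B_{m+1}$, then the sequence of their labels
\[
z=(z_n,z_{n+1},\dots)\in Z_n:=\prod_{m\ge n}\{1,\dots,q_m\}
\]
is called the \emph{address} of $B_n$.
\end{definition}

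A block has at most one parent, and therefore at most one address. No child contains an endpoint of its parent, since the labels $0$ and $q_n+1$ are excluded. The remainder of every $(n+1)$-block, in either odometer, has the same cardinality (see Figure~\ref{fig: blocks}), namely
\begin{equation}\label{eq: remainder}
k_{n+1}-q_nk_n<4k_n.
\end{equation}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.3]
\node at (-2,5.8) {$X$};
\node at (-2,0.8) {$Y$};
\fill[black!20] (0,5) rectangle (7,6.6);
\fill[black!20] (27,5) rectangle (34,6.6);
\fill[black!20] (0,0) rectangle (4,1.6);
\fill[black!20] (24,0) rectangle (34,1.6);
\draw[thick] (0,5) rectangle (34,6.6);
\draw[thick] (0,0) rectangle (34,1.6);
\foreach \x in {3,7,...,31}{\draw (\x,5) -- (\x,6.6);}
\foreach \x in {4,8,...,32}{\draw (\x,0) -- (\x,1.6);}
\foreach \x in {1,...,5}{
  \node at (5+4*\x,5.8) {\small $\x$};
  \node at (2+4*\x,0.8) {\small $\x$};
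  \draw[->] (5+4*\x,4.7) -- (2+4*\x,1.9);
}
\draw[<->] (0,7.5) -- node[above] {$k_{n+1}$} (34,7.5);
\draw[<->] (4,-0.9) -- node[below] {$k_n$} (8,-0.9);
\end{tikzpicture}
\caption{An $(n+1)$-block in each odometer, for $n$ odd and $q_n=5$. Children are numbered and remainders are shaded.}\label{fig: blocks}
\end{figure}

\begin{lemma}\label{lem: address}
Every $z\in Z_n$ is the address of exactly one $n$-block $B^X_n(z)$ of $X$. The left endpoint of this block depends continuously on $z$.
\end{lemma}

\begin{proof}
Let $M>n$ be odd. Starting from any $M$-block, pass to its child labelled $z_{M-1}$, then to the child of that block labelled $z_{M-2}$, and so on down to level $n$. Let $A_M$ be the set of left endpoints of the $n$-blocks obtained in this way. An $n$-block has address $z$ if and only if its left endpoint lies in every $A_M$.

For $m\le M$, whether a point is the left endpoint of an $m$-block depends only on its residue modulo $k_M$. Thus all $M$-blocks are subdivided in the same way, and $A_M$ is a single residue class modulo $k_M$. Since $A_{M+2}\subseteq A_M$, these classes have exactly one common point in the inverse limit $X$. Its residue modulo $k_M$ depends only on $z_n,\dots,z_{M-1}$, which gives continuity.
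\end{proof}

Let $X'$ be the union of all blocks of $X$ that have an address. For $x\in X'$, the blocks that have an address and contain $x$ form a single chain $B_n\subseteq B_{n+1}\subseteq\cdots$, each a child of the next. The point $x$ lies in the remainder of the smallest one, because the children of that block also have addresses, and it lies in the remainder of no other. Hence \emph{the remainders of the blocks $B_n^X(z)$, for $n\ge0$ and $z\in Z_n$, partition $X'$}. Furthermore, since children avoid the endpoints of their parents,
\begin{equation}\label{eq: orbit}
\bigcup_{m\ge n}B_m=x+\Zb.
\end{equation}
In particular, $X'$ is invariant. The same holds for the analogous set $Y'\subseteq Y$.

\begin{definition}
Let $\phi\colon X'\to Y'$ be the bijection that, for all $n\ge0$ and $z\in Z_n$, maps the remainder of $B_n^X(z)$ onto the remainder of $B_n^Y(z)$ in increasing order.
\end{definition}

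Note that exchanging the roles of $X$ and $Y$ in this definition gives $\phi^{-1}$.

\begin{lemma}\label{lem: phi}
Let $E_n\subseteq X$ be the union of the remainders and the last children of all $(n+1)$-blocks. Then:
\begin{enumerate}
\item $\phi$ is a Borel isomorphism between Borel sets, and it maps each orbit onto an orbit;
\item $\mu(E_n)\le5k_n/k_{n+1}$;
\item if $x\in X\setminus\bigcup_{m\ge n}E_m$, then $x\in X'$ and $\abs{\lambda_\phi(x)}<2k_n$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) In either odometer, the $(n+1)$-block with address $z$ consists of its remainder and the $n$-blocks with addresses $(1,z),\dots,(q_n,z)$, while a $0$-block equals its remainder. It follows by induction that
\begin{equation}\label{eq: blocks}
\phi(B_n^X(z))=B_n^Y(z)\qquad\text{for all }n\ge0\text{ and }z\in Z_n.
\end{equation}
By \eqref{eq: orbit}, $\phi$ maps each orbit onto an orbit.

The position of the remainder within an $n$-block is a locally constant function of the left endpoint. So, by Lemma~\ref{lem: address}, for fixed $n$ and $i$ the $i$-th point of the remainder of $B_n^X(z)$ is a continuous injective function of $z\in Z_n$, and likewise in $Y$. Thus $X'$ and $Y'$ are countable unions of compact sets that $\phi$ matches homeomorphically.

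(2) The $(n+1)$-blocks are the columns of a Rokhlin tower of height $k_{n+1}$. The clopen set $E_n$ lies in this tower and, by \eqref{eq: remainder}, contains fewer than $5k_n$ points of each column.

(3) Let $M>n$ be odd, so that $x$ lies in an $M$-block. Since $x\notin E_{M-1}$, it lies in a child of this block other than the last one. Repeating this with $E_{M-2},\dots,E_n$ takes us down to level $n$. As $M$ is arbitrary, $x\in B_n^X(z)$ for some $z\in Z_n$ with $z_n<q_n$.

Let $z'=(z_n+1,z_{n+1},z_{n+2},\dots)$. In both odometers, $z$ and $z'$ are the addresses of consecutive children of one block. Hence $x$ and $x+1$ lie in $B_n^X(z)\cup B_n^X(z')$. By \eqref{eq: blocks}, their images lie in $B_n^Y(z)\cup B_n^Y(z')$, which is an interval of length $2k_n$.
\end{proof}

\begin{theorem}\label{thm: main}
Let $X$ and $Y$ be $\Zb$-odometers, let $\omega\colon\Zb_{\ge0}\to\Rb_{\ge0}$ be non-decreasing and sublinear, and let $\delta>0$. There is an orbit equivalence $\phi\colon X\to Y$ such that $\lambda_\phi$ and $\lambda_{\phi^{-1}}$ both have $\omega$-norm less than $\omega(1)+\delta$.
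\end{theorem}

\begin{proof}
Set $k_0=1$ and pick $k_1,k_2,\dots$ alternately from the sequences defining $X$ and $Y$. By sublinearity, each $k_{n+1}$ can be taken so large that
\[
\frac{5k_n}{k_{n+1}}<2^{-n}\qquad\text{and}\qquad\frac{5k_n}{k_{n+1}}\,\omega(2k_{n+1})<2^{-n-1}\delta.
\]
Then $k_{n+1}\ge5k_n$, $k_n\mid k_{n+2}$, and \eqref{eq: X and Y} holds, so the construction above gives a map $\phi\colon X'\to Y'$.

By Lemma~\ref{lem: phi}(2) and the Borel--Cantelli lemma, for almost every $x\in X$ there is a least $n\ge0$ with $x\notin\bigcup_{m\ge n}E_m$. By Lemma~\ref{lem: phi}(3), $X'$ is therefore conull, and by symmetry so is $Y'$. Lemmas~\ref{lem: phi}(1) and~\ref{lem: measure} now show that $\phi$ is an orbit equivalence.

Apply Lemma~\ref{lem: phi}(3) with this least $n$. If $n=0$, then $\abs{\lambda_\phi(x)}\le1$. Otherwise $x\in E_{n-1}$ and $\abs{\lambda_\phi(x)}<2k_n$. Consequently,
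\[
\int_X\omega(\abs{\lambda_\phi})\,d\mu\le\omega(1)+\sum_{n\ge0}\mu(E_n)\,\omega(2k_{n+1})<\omega(1)+\delta.
\]
The same argument in $Y$ gives the bound for $\lambda_{\phi^{-1}}$.
\end{proof}

\begin{remark}
Neither part of the statement can be improved. The cocycle of an orbit equivalence never vanishes, so its $\omega$-norm is at least $\omega(1)$. By Belinskaya's theorem, the conclusion fails for $\omega(n)=n$ unless the two odometers are conjugate.
\end{remark}

\end{document}
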